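\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[left=2.6cm,right=2.6cm,top=3cm,bottom=3.5cm]{geometry}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{fact}[proposition]{Fact}
\newtheorem*{question}{Question}
\theoremstyle{definition}
\newtheorem*{answer}{Answer}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\dR}{\mathbb R}
\newcommand{\dZ}{\mathbb Z}
\newcommand{\dP}{\mathbb P}
\newcommand{\dE}{\mathbb E}
\newcommand{\mc}{\mathcal}
\newcommand{\dd}{\mathrm d}
\newcommand{\ve}{\varepsilon}
\newcommand{\TAP}{\mathrm{TAP}}
\newcommand{\eq}{\mathrm{eq}}
\newcommand{\Band}{\mathrm{Band}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\bfm}{\mathbf m}
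\newcommand{\bfa}{\mathbf a}
\newcommand{\bfy}{\mathbf y}
\newcommand{\bfz}{\mathbf z}
\newcommand{\bfW}{\mathbf W}
\newcommand{\step}[1]{\medskip\noindent\emph{#1}\;}

\title[The full large deviation principle for the TAP maximum]{The full large deviation principle for the maximum of\\ the generalized TAP free energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the exponential probability that the Ising mixed $p$-spin model has a generalized TAP state at level $f$, for every level at or above equilibrium, every mixture and every external field. The Legendre formula of Boursier and Pei holds exactly up to the endpoint $f_1$ of the interval they treated. Beyond $f_1$ the rate is given by a different explicit formula, and it can be nonconvex and discontinuous. If the field vanishes or the mixture is convex, we prove the full two-sided large deviation principle for the TAP maximum and for the free energy, and a Parisi formula for all real moments of the partition function, including the negative ones. An example shows that this last hypothesis cannot be dropped. The lower bound comes from exploring a spatially coupled model and uses no Kac--Rice computation.
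\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Setting}

The TAP approach describes a spin glass through a random function of the magnetization vector. This paper determines how unlikely it is for that function to reach an atypical height.

Let $\xi(s)=\sum_{p\ge2}\beta_p^2s^p$, with $\beta_p\ge0$, be a nonzero series with radius of convergence larger than one, and let $h\in\dR$. Write $R(\bfm,\bfm')=\langle\bfm,\bfm'\rangle/N$ and $q_\bfm=R(\bfm,\bfm)$. The Hamiltonian $H_N$ is the centered Gaussian field on $[-1,1]^N$ with covariance $N\xi(R(\bfm,\bfm'))$, and
\[
Z_N:=2^{-N}\sum_{\sigma\in\{-1,1\}^N}\exp\Bigl\{H_N(\sigma)+h\sum_i\sigma_i\Bigr\}.
\]
We allow the order parameter $\zeta$ to be a finite \emph{signed} measure on $[0,1]$. Let $\Phi_\zeta$ solve
\begin{equation}\label{eq:pde}
\partial_s\Phi_\zeta+\frac{\xi''(s)}2\Bigl[\partial_{yy}\Phi_\zeta+\zeta([0,s])(\partial_y\Phi_\zeta)^2\Bigr]=0,
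\qquad \Phi_\zeta(1,y)=\log\cosh y
\end{equation}
(see Appendix~\ref{app:parisi}), and put
\[
P_\zeta:=\Phi_\zeta(0,h)-\frac12\int_0^1s\xi''(s)\zeta([0,s])\,\dd s,
\qquad f_\eq:=\inf_{\zeta\in\mc P([0,1])}P_\zeta .
\]
With $\Phi_\zeta^*(q,a):=\inf_y\{\Phi_\zeta(q,y)-ay\}$, the generalized TAP free energy of Chen, Panchenko and Subag~\cite{CPS} is $F_\TAP:=\inf_{\zeta\in\mc P([0,1])}F_{\TAP,\zeta}$, where
\[
F_{\TAP,\zeta}(\bfm):=H_N(\bfm)+\sum_{i=1}^N\bigl[hm_i+\Phi_\zeta^*(q_\bfm,m_i)\bigr]-\frac N2\int_{q_\bfm}^1s\xi''(s)\zeta([0,s])\,\dd s .
\]
Set $M_N:=\max_{[-1,1]^N}F_\TAP$. As in \cite{Boursier}, $\mc E_{N,\ve}(f)$ is the event that some $\zeta\in\mc P([0,1])$ and $\bfm\in(-1,1)^N$ satisfy
\[
\nabla F_{\TAP,\zeta}(\bfm)=0,\qquad
|N^{-1}F_\TAP(\bfm)-f|\le\ve,\qquad
|N^{-1}F_{\TAP,\zeta}(\bfm)-f|\le\ve .
\]

Let $G$ be a standard Gaussian variable and $\vartheta(s):=s\xi'(s)-\xi(s)$. For $q\in[0,1]$, define
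\begin{equation}\label{eq:Lambda-q}
\Lambda_q(\theta):=\theta P_{\theta\delta_0+(1-\theta)\delta_q}
=\log\dE\cosh^\theta\bigl(h+\sqrt{\xi'(q)}\,G\bigr)-\frac{\theta^2}2\vartheta(q)+\frac\theta2\int_q^1(1-s)\xi''(s)\,\dd s,
\end{equation}
and
\begin{equation}\label{eq:Lambda}
\Lambda(\theta):=
\begin{cases}
\displaystyle\theta\inf_{\rho\in\mc P([0,1])}P_{\theta\delta_0+(1-\theta)\rho},&\theta\le1,\\[2mm]
\displaystyle\max_{q\in[0,1]}\Lambda_q(\theta),&\theta\ge1.
\end{cases}
\end{equation}
The function $\Lambda$ is differentiable at $1$ by Lemma~\ref{lem:regimes}. The supersymmetric exponent and its endpoint are
\[
\Sigma(f):=\inf_{0\le\theta\le1}\bigl[\Lambda(\theta)-\theta f\bigr],\qquad f_1:=\Lambda'(1).
\]
For $h=0$ these are the quantities of \cite{Boursier}.

\subsection{Two questions}

Take $h=0$ and $\xi$ convex on $[-1,1]$. Boursier~\cite[Theorem~1]{Boursier} proved that $\dP(\mc E_{N,\ve}(f))$ has exponent $\Sigma(f)$ at the regular levels $f\in(f_\eq,f_1)$ that satisfy a strict Plefka condition. Pei~\cite[Theorem~2]{Pei} removed the regularity and Plefka assumptions when $\sum_p2^p\beta_p^2<\infty$. Both results concern the interval $(f_\eq,f_1)$, which is bounded, and is empty at high temperature.

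\begin{question}
Does the supersymmetric formula remain true above $f_1$?
\end{question}

\begin{answer}
It fails at every such level. Allowing $\theta>1$ in the Legendre transform does not repair it in general, because the true rate function need not be convex. One has to take the Legendre transform at each fixed radius, and optimize over the radius afterwards.
\end{answer}

\begin{question}
How unlikely is a maximum below $f_\eq$?
\end{question}

\begin{answer}
Without a field it is impossible, since $F_\TAP(0)=Nf_\eq$. With a field, it is governed by the negative moments of $Z_N$. For convex mixtures these are given by the Parisi functional with a negative weight at the origin, as in \eqref{eq:Lambda}.
\end{answer}

\subsection{Main results}

A single formula covers all the regimes. Let $W$ be a Brownian motion, let $U$ be an independent uniform variable on $[0,1]$, and set $B_t:=\int_0^t\sqrt{\xi''(s)}\,\dd W_s$. Let $\mc M$ be the set of $[-1,1]$-valued martingales $(\alpha_t)_{0\le t\le1}$ for the completed filtration $\mc F_t=\sigma(U,W_s:s\le t)$. Put $\phi(a):=\frac{1+a}2\log(1+a)+\frac{1-a}2\log(1-a)$. For $\alpha\in\mc M$, define
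\begin{gather*}
\omega_\alpha(t):=\frac12\int_0^t\xi''(s)\bigl(\dE\alpha_s^2-s\bigr)\,\dd s,\qquad
D_\alpha:=\max_{[0,1]}\omega_\alpha\ge0,\\
c_\alpha:=\dE\bigl[\alpha_1(h+B_1)-\phi(\alpha_1)\bigr]+\omega_\alpha(1).
\end{gather*}
Finally, with $\inf\varnothing=+\infty$, set
\begin{equation}\label{eq:Psi}
\Psi(x):=\sup_{\alpha\in\mc M}\Bigl\{c_\alpha-D_\alpha+x\sqrt{2D_\alpha}\Bigr\},
\qquad
I(f):=\inf\Bigl\{\frac{x^2}2:\ x\in\dR,\ \Psi(x)=f\Bigr\}.
\end{equation}

\begin{theorem}[Existence of TAP states at all levels above equilibrium]\label{thm:existence}
For every mixture $\xi$, every $h\in\dR$ and every $f\ge f_\eq$,
\begin{equation}\label{eq:existence}
\lim_{\ve\downarrow0}\liminf_{N\to\infty}\frac1N\log\dP(\mc E_{N,\ve}(f))
=\lim_{\ve\downarrow0}\limsup_{N\to\infty}\frac1N\log\dP(\mc E_{N,\ve}(f))=-I(f).
\end{equation}
If $f_\eq\le f\le f_1$, then $-I(f)=\Sigma(f)$. If $f>f_1$, then
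\begin{equation}\label{eq:high}
-I(f)=\max_{q\in[0,1]}\,\inf_{\theta\ge1}\bigl[\Lambda_q(\theta)-\theta f\bigr]<\Sigma(f).
\end{equation}
Moreover, for every $\theta\ge0$,
\begin{equation}\label{eq:moments}
\lim_{N\to\infty}\frac1N\log\dE e^{\theta M_N}=\lim_{N\to\infty}\frac1N\log\dE Z_N^\theta=\Lambda(\theta).
\end{equation}
\end{theorem}

\begin{theorem}[Full large deviation principle]\label{thm:ldp}
Assume that $h=0$ or that $\xi$ is convex on $[-1,1]$. Then $N^{-1}M_N$ and $N^{-1}\log Z_N$ satisfy the large deviation principle on $\dR$ at speed $N$ with good rate function $I$, and \eqref{eq:moments} holds for every $\theta\in\dR$.
\end{theorem}

\begin{remark}
For a pure model at high temperature with $h=0$, the function $I$ jumps at $f_\eq$ (Fact~\ref{fact:jump}). It is therefore not the Legendre transform of $\Lambda$, and the G\"artner--Ellis theorem cannot produce it.
\end{remark}

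\begin{remark}
The conclusion of Theorem~\ref{thm:ldp} is false for the pure $3$-spin model in a strong field (Fact~\ref{fact:odd}). We do not determine the lower tail when $\xi$ is nonconvex and $h\ne0$. Nor do we study $\mc E_{N,\ve}(f)$ for $f<f_\eq$, where critical points other than global maxima matter.
\end{remark}

\subsection{Some literature}

The closest works are \cite{Boursier,Pei}. Boursier's lower bound adapts the isolated critical points of Huang and Sellke~\cite{HuangSellke}. Pei proved, for $h=0$, that $M_N$ and $\log Z_N$ are exponentially equivalent and that a maximizer of $F_\TAP$ is a TAP state. We use both facts and include proofs that allow a field (Lemmas~\ref{lem:equivalence} and~\ref{lem:critical}). Above $f_1$, only the Markov bound by $\Sigma(f)$ is given in \cite{Pei}.

Talagrand~\cite{Talagrand} computed the nonnegative moments of $Z_N$ for even mixtures. Chen, Guionnet, Ko, Lacroix-A-Chez-Toine and Mourrat~\cite{CGKLM} treated $0<\theta<1$ for entire $\xi$ with a field. Together with \cite{Pei}, their formula already gives \eqref{eq:existence} on $(f_\eq,f_1)$ for $h=0$ and entire $\xi$. They also expressed the upper-tail rate of the ground state through martingales, following Mourrat's un-inverted Parisi formula~\cite{Mourrat}. Our definition \eqref{eq:Psi} is modelled on theirs.

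For $h=0$ and $\theta<0$, the value $\Lambda(\theta)=\theta f_\eq$ was predicted for the Sherrington--Kirkpatrick model by Dotsenko, Franz and M\'ezard~\cite{DFM}. It follows from \cite{Talagrand,Jagannath}, and W.-K.~Chen~\cite{Chen} gave a short proof. For that model in a field, \cite{Chen} shows that the limit in \eqref{eq:moments} exists and is differentiable for $\theta<0$, without identifying it. To our knowledge, \eqref{eq:high} is new, as are the lower tail and the negative moments for $h\ne0$.

Our lower bound combines two ideas from elsewhere. The first is the exploration of a Hamiltonian by Gaussian conditioning and orthogonal increments that follow a martingale \cite{Bolthausen,Subag,Montanari,EMS,Sellke}. On its own, it reaches the optimum only in the absence of an overlap gap. The second is spatial coupling, from coding theory. Threshold saturation for coupled recursions is proved in \cite{KRU,YJNP}, and Lemma~\ref{lem:saturation} is a version of it. Transferring results from a coupled model to the original one by interpolation is the method of \cite{HMU,GMU,AHMU}, and our covariance comparison is that of Guerra and Toninelli~\cite{GT}. Ehrhard's inequality was applied to lower deviations of convex functions by Paouris and Valettas~\cite{PV}.

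\subsection{Organization of the paper}

Section~\ref{sec:quantiles} reduces the problem to the convergence of a quantile function to $\Psi$. Section~\ref{sec:upper} bounds this quantile function from above. Section~\ref{sec:lower} contains the main construction, which gives the matching lower bound, and then proves both theorems. Appendix~\ref{app:parisi} contains the deterministic facts on the Parisi functional, on $\Psi$ and on maximizers of $F_\TAP$. Appendix~\ref{app:examples} gives the two examples.

\subsection{Notation}\label{sub:notation}

\begin{itemize}
\item $\mc P([0,1])$ is the set of probability measures on $[0,1]$, and $\|\cdot\|$ is the Euclidean norm. ``Convex $\xi$'' means convex on $[-1,1]$. Every mixture is convex on $[0,1]$.
\item We write $H_N=\sum_p\beta_pH_{N,p}$ with independent homogeneous components, and $\|H_{N,p}\|_\infty$ for the supremum of $|H_{N,p}|$ on the ball of radius $\sqrt N$. The Sudakov--Fernique inequality gives $\dE\|H_{N,p}\|_\infty\le2\sqrt p\,N$.
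\item $\mc K$ is the closure of $\{(c_\alpha,\omega_\alpha):\alpha\in\mc M\}$ in $\dR\times C([0,1])$. For $(c,\omega)\in\mc K$ we write $D:=\max\omega$.
\end{itemize}

\section{Gaussian quantiles}\label{sec:quantiles}

\subsection{The quantile function}

Define
\[
\Psi_N(x):=\inf\bigl\{f:\ \dP(M_N\le Nf)\ge\dP(G\le x\sqrt N)\bigr\},
\]
so that
\begin{equation}\label{eq:law}
N^{-1}M_N\stackrel d=\Psi_N(G/\sqrt N).
\end{equation}
Define $\widetilde\Psi_N$ in the same way from $\log Z_N$. Both $M_N$ and $\log Z_N$ are suprema of noncentered Gaussian processes with variances at most $N\xi(1)$, the second by the Gibbs variational principle. For such a supremum $Y$, write $\dP(Y\le t)=\dP(G\le z(t))$. Ehrhard's inequality~\cite{Ehrhard} says that $z$ is concave, and the Gaussian isoperimetric inequality says that $z(t+s)\ge z(t)+s/\sqrt{N\xi(1)}$ for $s\ge0$. Hence $\Psi_N$ and $\widetilde\Psi_N$ are nondecreasing, convex and $\sqrt{\xi(1)}$-Lipschitz. Their values at $0$ are normalized medians and are bounded in $N$.

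\begin{proposition}\label{prop:quantile}
For every $x\ge0$, both $\Psi_N(x)$ and $\widetilde\Psi_N(x)$ converge to $\Psi(x)$. If $h=0$ or $\xi$ is convex, this holds for every $x\in\dR$.
\end{proposition}

We will use the following consequence of the Lipschitz bound. If two such suprema differ by at most $\ve N$ outside an event of probability $e^{-AN}$, then their quantile functions differ by at most $\ve+o(1)$ at every $x$ with $x^2<2A$.

In particular, it suffices to prove Proposition~\ref{prop:quantile} for polynomials. Indeed, let
\[
\xi_n(s):=\sum_{p\le n}\beta_p^2s^p+\frac{s^2}2\sum_{p>n}p(p-1)\beta_p^2 .
\]
Then $\xi_n''\ge\xi''$ on $[-1,1]$, so $\xi_n$ is convex if $\xi$ is. Build both Hamiltonians from the same components. Given $\ve$ and $A$, Gaussian concentration shows that for large $n$ they differ uniformly by at most $\ve N$, outside an event of probability $e^{-AN}$. As $n\to\infty$, the deterministic part of $N^{-1}F_\TAP$ converges uniformly by \eqref{eq:representation}, and $\Psi$ converges by \eqref{eq:Psi}. \emph{We assume that $\xi$ is a polynomial until Proposition~\ref{prop:quantile} is proved.}

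\subsection{The TAP maximum and the free energy}

The next lemma, and the use of Ramsey's theorem to prove it, are due to Pei~\cite[Theorem~1]{Pei} when $h=0$.

\begin{lemma}\label{lem:equivalence}
For all $\ve,A>0$ and large $N$, we have $\dP(|M_N-\log Z_N|>\ve N)\le e^{-AN}$. Consequently, $\Psi_N-\widetilde\Psi_N\to0$ and $\Psi_{N+1}-\Psi_N\to0$ pointwise.
\end{lemma}

\begin{proof}
Let $\Band(\bfm)$ be the set of $k$-tuples of configurations for which all $R(\sigma^l,\bfm)$ and all $R(\sigma^l,\sigma^{l'})$, $l\ne l'$, are at distance less than $\delta$ from $q_\bfm$. Let $\mu_N$ be the Gibbs measure. For $h=0$, \cite[Theorem~1]{CPS} states the following. If $\delta$ is small and $k$ is large, then for large $N$, with probability at least $1-e^{-AN}$,
\begin{equation}\label{eq:CPS}
\Bigl|\log Z_N+\frac1k\log\mu_N^{\otimes k}(\Band(\bfm))-F_\TAP(\bfm)\Bigr|\le\frac{\ve N}2
\qquad\text{for all }\bfm\in[-1,1]^N.
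\end{equation}
On $\Band(\bfm)$ we have $\|k^{-1}\sum_l\sigma^l-\bfm\|^2\le N(3\delta+1/k)$, so \eqref{eq:CPS} extends to every $h$.

It remains to find $\bfm$ whose band has mass bounded below. Fix an integer $k'\ge4/\delta$, and cut $[-1,1]$ into intervals of length at most $\delta/4$. By Ramsey's theorem and exchangeability, $k+k'$ independent samples from $\mu_N$ have all their mutual overlaps in a single interval with probability at least some $p_0(k,k',\delta)>0$. In that case the first $k$ samples belong to the band of the average of the last $k'$. Conditioning on the latter, we find $\bfm$ with $\mu_N^{\otimes k}(\Band(\bfm))\ge p_0$. This proves the first assertion, and hence $\Psi_N-\widetilde\Psi_N\to0$.

If $H_{N+1}$ and $H_N$ share their Gaussian coefficients, their difference has variance $O(1)$ at each configuration. A union bound gives $|\log Z_{N+1}-\log Z_N|\le\ve N$ outside an event of superexponentially small probability. The last assertion follows.
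\end{proof}

\subsection{Positivity}

To treat odd interactions we use Talagrand's positivity principle, in the form given by Panchenko~\cite[Theorem~1]{PanchenkoPositivity}.

\begin{lemma}\label{lem:positivity}
For every $\ve>0$ there is $C_\ve$ with the following property. On the unit sphere of any Euclidean space there is a random function $\mathsf p$, which is a mixture of centered Gaussian processes with variance at most $C_\ve$, such that for every probability measure $\nu$ on the sphere the probability measure $\nu_{\mathsf p}\propto e^{\mathsf p}\nu$ satisfies
\[
\dE\,\nu_{\mathsf p}^{\otimes2}\bigl(\langle z,z'\rangle\le-\ve\bigr)\le\ve .
\]
\end{lemma}

On a set of $e^{O(N)}$ points, $\dE\max|\mathsf p|=O(\sqrt N)$ for fixed $\ve$.

\section{The upper bound}\label{sec:upper}

\begin{proposition}\label{prop:upper}
We have $\limsup_N\Psi_N(x)\le\Psi(x)$ for $x>0$. If $\xi$ is convex, this also holds for $x<0$.
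\end{proposition}

\subsection{Moments of order less than one}

The following bound is Guerra's~\cite{Guerra}; see also \cite{Talagrand,CGKLM}. We give the proof in order to cover both negative $\theta$ and odd interactions. It does not require $\xi$ to be a polynomial.

\begin{lemma}\label{lem:guerra}
Suppose that $0<\theta<1$, or that $\theta<0$ and $\xi$ is convex. Then
\[
\limsup_{N\to\infty}\frac1{N\theta}\log\dE Z_N^\theta\le\frac{\Lambda(\theta)}\theta .
\]
\end{lemma}

\begin{proof}
By continuity it is enough to bound the left side by $P_\zeta$, where $\zeta=\theta\delta_0+(1-\theta)\rho$ and $\rho$ has finite support $\{q_1<\dots<q_k\}$. Put $q_0=0$, $q_{k+1}=1$ and $\gamma_l=\theta+(1-\theta)\rho(\{q_1,\dots,q_l\})$, so that $\theta=\gamma_0<\dots<\gamma_k=1$. Let $z_0,\dots,z_k$ be independent centered Gaussian vectors with covariances $(\xi'(q_{l+1})-\xi'(q_l))I_N$. For $t\in[0,1]$ and $u:\{-1,1\}^N\to\dR$, set
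\[
Y_{k+1}:=\log\Bigl(2^{-N}\sum_\sigma\exp\Bigl\{u(\sigma)+\sqrt t\,H_N(\sigma)+\sqrt{1-t}\sum_{l=0}^k\langle z_l,\sigma\rangle+h\sum_i\sigma_i\Bigr\}\Bigr)
\]
and $Y_l:=\gamma_l^{-1}\log\dE_le^{\gamma_lY_{l+1}}$, read as $\dE_lY_{l+1}$ if $\gamma_l=0$. Here $\dE_l$ integrates $z_l$, and $\dE_0$ also integrates $H_N$. When $u=0$, the number $Y_0$ equals $N\Phi_\zeta(0,h)$ at $t=0$ and $\theta^{-1}\log\dE Z_N^\theta$ at $t=1$.

Let $\mu_l:=\nabla_uY_l$ and $w_l:=e^{\gamma_l(Y_{l+1}-Y_l)}$. Differentiating the recursion gives $\mu_l=\dE_l[w_l\mu_{l+1}]$, so each $\mu_l$ is a probability measure on $\{-1,1\}^N$. It also gives
\[
\nabla_u^2Y_l+\gamma_l\mu_l^{\otimes2}=\dE_l\bigl[w_l\bigl(\nabla_u^2Y_{l+1}+\gamma_l\mu_{l+1}^{\otimes2}\bigr)\bigr].
\]
Let $\widehat\dE$ be the expectation with density $w_0\cdots w_k$. Since $\nabla_u^2Y_{k+1}+\mu_{k+1}^{\otimes2}=\diag\mu_{k+1}$, we obtain
\begin{equation}\label{eq:hessian}
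Q_l:=\widehat\dE\bigl[\nabla_u^2Y_{l+1}+\gamma_l\mu_{l+1}^{\otimes2}\bigr]=\diag\mu_0-\sum_{j=l+1}^k\pi_j,
\qquad \pi_j:=(\gamma_j-\gamma_{j-1})\,\widehat\dE\mu_j^{\otimes2}.
\end{equation}
The measures $\pi_j$ are nonnegative whatever the signs of the $\gamma_l$. Let $C_l$ be the covariance matrix of the part of the energy integrated by $\dE_l$. Gaussian integration by parts gives $\partial_tY_0=\frac12\sum_l\operatorname{Tr}(Q_l\,\partial_tC_l)$, that is,
\begin{equation}\label{eq:derivative}
\frac{\partial_tY_0}N=-\frac12\int_0^1s\xi''(s)\zeta([0,s])\,\dd s-\frac12\sum_{j=1}^k\int\bigl[\xi(R)-\xi'(q_j)R+\vartheta(q_j)\bigr]\,\dd\pi_j ,
\end{equation}
where $R$ is the overlap. If $\xi$ is convex, the brackets are nonnegative, and we conclude with $u=0$.

Now let $\xi$ be arbitrary and $0<\theta<1$. By \cite[Theorem~2.9]{PanchenkoBook}, $Y_0=\dE\log\sum_av_ae^{Y_k(a)}$, where $(v_a)$ are the weights of a Ruelle cascade with parameters $\gamma_0,\dots,\gamma_{k-1}$ and $Y_k(a)$ uses independent copies of $(H_N,z_0),z_1,\dots,z_{k-1}$ attached to the edges leading to the leaf $a$. Thus $Y_0=\dE\log\sum_\sigma\nu(\sigma)e^{u(\sigma)}$ for random positive weights $\nu$ that do not depend on $u$. Differentiating twice in $u$ and comparing with \eqref{eq:hessian} gives
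\[
\sum_{j=1}^k\pi_j=\dE\nu_u^{\otimes2}-\theta\mu_0^{\otimes2}\le\dE\nu_u^{\otimes2},
\]
where $\nu_u$ is the probability measure proportional to $e^u\nu$. Take $u(\sigma)=\mathsf p(\sigma/\sqrt N)$ from Lemma~\ref{lem:positivity}, and average over $\mathsf p$. This changes $Y_0$ by $O(\sqrt N)$, and the averaged measure $\sum_j\pi_j$ gives mass at most $\ve$ to $\{R\le-\ve\}$. The brackets in \eqref{eq:derivative} are at least $-2\xi'(1)R_-$, where $R_-$ is the negative part. The last term of \eqref{eq:derivative} is therefore at most $2\xi'(1)\ve$ on average. Let $N\to\infty$ and then $\ve\downarrow0$.
\end{proof}

\subsection{Moments at a fixed radius}

Since $\phi$ is the convex conjugate of $\log\cosh$, the choice $\zeta=\delta_0$ gives the classical TAP free energy
\begin{equation}\label{eq:classical}
F_{\TAP,\delta_0}(\bfm)=H_N(\bfm)+\sum_i\bigl[hm_i-\phi(m_i)\bigr]+\frac N2\int_{q_\bfm}^1(1-s)\xi''(s)\,\dd s .
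\end{equation}
The next lemma is a one-level form of the Slepian and Fenchel argument of \cite[Section~2]{Boursier}. At a fixed radius it needs no convexity.

\begin{lemma}\label{lem:radius}
For $q\in[0,1]$ and $\theta>0$, we have $\dE\exp\{\theta\max_{q_\bfm=q}F_{\TAP,\delta_0}(\bfm)\}\le e^{N\Lambda_q(\theta)}$.
\end{lemma}

\begin{proof}
Let $z$ be a standard Gaussian vector in $\dR^N$, and let $G$ be independent of $H_N$. On $\{q_\bfm=q\}$, the fields $H_N(\bfm)+\sqrt{N\vartheta(q)}\,G$ and $\sqrt{\xi'(q)}\langle z,\bfm\rangle$ have the same variance. At overlap $R\in[-q,q]$, the first covariance minus the second equals $N\int_R^q(\xi'(q)-\xi'(s))\,\dd s$. This is nonnegative because $|\xi'|\le\xi'(q)$ on $[-q,q]$. Slepian's inequality and the bound $ay-\phi(a)\le\log\cosh y$ give
\[
e^{N\theta^2\vartheta(q)/2}\,\dE\exp\Bigl\{\theta\max_{q_\bfm=q}\Bigl(H_N(\bfm)+\sum_i[hm_i-\phi(m_i)]\Bigr)\Bigr\}
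\le\Bigl(\dE\cosh^\theta\bigl(h+\sqrt{\xi'(q)}\,G\bigr)\Bigr)^N .
\]
The claim follows from \eqref{eq:Lambda-q}.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:upper}}

Let $x_1$ be as in Lemma~\ref{lem:regimes}.

\step{Case 1 ($0<x\le x_1$).}
For $0<\theta<1$ we have $\dE Z_N^\theta\ge e^{N\theta\widetilde\Psi_N(x)}\dP(G\ge x\sqrt N)$. Lemmas~\ref{lem:equivalence} and~\ref{lem:guerra} give $\limsup_N\Psi_N(x)\le\theta^{-1}(\Lambda(\theta)+x^2/2)$. The infimum over $\theta$ is $\Psi(x)$ by \eqref{eq:Psi-low}.

\step{Case 2 ($x>x_1$).}
Fix $f>\Psi(x)$, $\ve>0$ and $A>x^2/2$. Outside an event of probability $e^{-AN}$, the finitely many relevant norms $\|H_{N,p}\|_\infty$ are at most $C_AN$. Shrink $\bfm$ radially until $q_\bfm$ belongs to $\{0,1/n,\dots,1\}$. By homogeneity, this changes $H_N(\bfm)+h\sum_im_i$ by at most $\ve N$ if $n$ is a large constant. The other terms of \eqref{eq:classical} can only increase.

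By \eqref{eq:Psi-high}, each $q$ in the grid has a $\theta_q\ge1$ with $\Lambda_q(\theta_q)-\theta_qf<-x^2/2$. Since $F_\TAP\le F_{\TAP,\delta_0}$, Lemma~\ref{lem:radius} and Markov's inequality yield, for large $N$,
\[
\dP\bigl(M_N>N(f+\ve)\bigr)\le e^{-AN}+\sum_qe^{N(\Lambda_q(\theta_q)-\theta_qf)}\le\dP(G>x\sqrt N).
\]
Thus $\Psi_N(x)\le f+\ve$.

\step{Case 3 ($x<0$ and $\xi$ convex).}
Let $\Psi_\infty$ be a locally uniform subsequential limit of $\widetilde\Psi_N$. It is convex and nondecreasing, so it has a subgradient $v\ge0$ at $x$. For $\theta<0$, Laplace's method, Lemma~\ref{lem:guerra} and \eqref{eq:Lambda-K} give
\[
\Psi_\infty(x)+v|x|-\frac{|\theta|v^2}2
\le\inf_y\Bigl\{\Psi_\infty(y)+\frac{y^2}{2|\theta|}\Bigr\}
\le\max_{\mc K}\{c-D-|\theta|D\}
\le\Psi(x)+\frac{x^2}{2|\theta|}.
\]
The last step uses $|x|\sqrt{2D}\le|\theta|D+x^2/(2|\theta|)$. Hence $\Psi_\infty(x)-\Psi(x)\le(|x|-|\theta|v)^2/(2|\theta|)$. The infimum of the right side over $\theta<0$ is zero, whether $v>0$ or $v=0$. Lemma~\ref{lem:equivalence} transfers the bound to $\Psi_N$. \qed

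\section{The lower bound}\label{sec:lower}

\subsection{Main statement and strategy}

\begin{proposition}\label{prop:lower}
Let $\alpha\in\mc M$. If $x>0$, or if $\xi$ is convex and $x\in\dR$, then
\[
\liminf_{N\to\infty}\Psi_N(x)\ge c_\alpha-D_\alpha+x\sqrt{2D_\alpha}.
\]
\end{proposition}

Fix $\alpha$, and let $q$ maximize $\omega_\alpha$. The function $s\mapsto\dE\alpha_s^2$ is continuous and nondecreasing with values in $[0,1]$, and $\xi''>0$ on $(0,1]$. Maximality therefore gives, also when $q\in\{0,1\}$,
\begin{equation}\label{eq:area}
\dE\alpha_q^2=q,\qquad \int_r^q\xi''(s)\bigl(\dE\alpha_s^2-s\bigr)\,\dd s\ge0\quad\text{for }0\le r\le q.
\end{equation}
For $\zeta\in\mc P([0,1])$, it also gives
\[
\int_q^1\zeta([0,s])\,\omega_\alpha'(s)\,\dd s=\int\bigl(\omega_\alpha(1)-\omega_\alpha(t\vee q)\bigr)\zeta(\dd t)\ge\omega_\alpha(1)-D_\alpha .
\]
Combining this with \eqref{eq:conjugate}, we get
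\begin{equation}\label{eq:correction}
\dE\bigl[h\alpha_q+\Phi_\zeta^*(q,\alpha_q)\bigr]-\frac12\int_q^1s\xi''(s)\zeta([0,s])\,\dd s\ge c_\alpha-D_\alpha-\dE[\alpha_qB_q].
\end{equation}
If $q=0$, then $D_\alpha=0$ and \eqref{eq:correction} reads $F_\TAP(0)\ge Nc_\alpha$, which proves the proposition. We assume from now on that $q>0$.

By \eqref{eq:correction}, it suffices to find a point whose coordinates are distributed approximately as $\alpha_q$ and whose energy is approximately $N\dE[\alpha_qB_q]+\sqrt{2ND_\alpha}\,G$. The strategy is as follows.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item An exploration that has reached self-overlap $s$ sees a gradient of variance $\xi'(s)$. This lets it follow $\alpha$ up to time $s$, and so reach self-overlap $\dE\alpha_s^2$. It stops at the first fixed point of $s\mapsto\dE\alpha_s^2$, which may be smaller than $q$.
\item We cut the system into blocks on a ring and let only nearby blocks interact. A few seed blocks are placed directly at the final radius. The integral condition \eqref{eq:area} then forces all the other blocks to follow.
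\item The energy collected is an exactly Gaussian term plus a remainder. The remainder is close to a constant outside an event of arbitrarily large exponential cost.
\item The coupled field is more correlated than $H_N$, so its maximum is smaller.
\end{enumerate}

\subsection{Discretization of the martingale}

Put $T:=\xi'(q)$. In the time $v=\xi'(t)\in[0,T]$, the process $\widetilde B_v:=B_t$ is a standard Brownian motion. Write $\widetilde\alpha_v:=\alpha_t$ and $\widetilde{\mc F}_v:=\mc F_t$, and set $\Gamma(v):=\dE\widetilde\alpha_{v\wedge T}^2$ for $v\ge0$.

Let $J$ and $b$ be powers of two. Set $\delta:=T/J$ and $\Delta_j:=\widetilde B_{j\delta}-\widetilde B_{(j-1)\delta}$. Cut the range of each of $U,\Delta_1,\dots,\Delta_J$ into $b$ consecutive intervals of equal probability, and let $\ell_0,\dots,\ell_J\in\{1,\dots,b\}$ record the intervals that occur. These labels are independent and uniform. Define
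\[
a_j:=\dE[\alpha_q\mid\ell_0,\dots,\ell_j],\qquad \kappa:=\dE(\alpha_q-a_J)^2,\qquad q_*:=\dE a_J^2=q-\kappa,\qquad v_*:=\xi'(q_*).
\]
By martingale convergence, $\kappa\to0$ when $b\to\infty$ and then $J\to\infty$. We can therefore make $\delta$, $\kappa$ and $J/b$ simultaneously as small as we wish. The variable $a_j$ equals both $\dE[a_J\mid\widetilde{\mc F}_{j\delta}]$ and $\dE[\widetilde\alpha_{j\delta}\mid\ell_0,\dots,\ell_j]$. Hence $\Gamma(j\delta)-\dE a_j^2=\dE(\widetilde\alpha_{j\delta}-a_j)^2\in[0,\kappa]$.

To make \eqref{eq:area} strict, we give the martingale a head start $\tau\in(0,T/2)$. Set
\[
j_0:=\lceil\tau/\delta\rceil+1,\qquad j(v):=\min\{J,\,j_0+\lfloor v/\delta\rfloor\},\qquad g(v):=\dE a_{j(v)}^2 .
\]
The function $g$ is nondecreasing, takes finitely many values, and satisfies
\begin{equation}\label{eq:g}
\Gamma(v+\tau)-\kappa\le g(v)\le\Gamma(v+\tau+2\delta),\qquad j(v)=J\ \text{ for }v\ge T-\tau .
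\end{equation}
We always take $\delta$ and $\kappa$ small in terms of $\tau$. In particular $j_0<J$, $q_*>0$ and $j(v_*)=J$.

\begin{lemma}\label{lem:area}
If $\kappa$ is small enough in terms of $\tau$, then every $r\in[0,q_*)$ with $g(\xi'(r))\le r$ satisfies
\[
\int_r^{q_*}\xi''(s)\bigl(g(\xi'(s))-s\bigr)\,\dd s\ge\frac{\tau^2}{2\xi''(1)}.
\]
\end{lemma}

\begin{proof}
Let $v=\xi'(r)$. Since $g(v)<q_*$, we have $v<T-\tau$, and so $q-r\ge\tau/\xi''(1)$. Moreover, $\Gamma(v+\tau)\le r+\kappa$. By \eqref{eq:g} and \eqref{eq:area},
\[
\int_v^Tg\ge\int_v^T\Gamma+\tau\bigl(q-\Gamma(v+\tau)\bigr)-\kappa T
\ge\int_r^qs\xi''(s)\,\dd s+\frac{\tau^2}{\xi''(1)}-\kappa(\tau+T).
\]
This proves the bound with $q$ as the upper limit of integration. On $[q_*,q]$ the integrand is nonpositive, so removing this interval preserves the bound.
\end{proof}

\subsection{The coupled model}

Fix integers $L>w>2\xi'(1)\xi''(1)/\tau^2$. For a vector $u$ indexed by $\dZ/L\dZ$, define
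\[
\bar u_i:=\frac1w\sum_{l=0}^{w-1}u_{i+l},\qquad
\Xi(u):=\sum_i\xi(\bar u_i),\qquad
V_i(u):=\partial_i\Xi(u)=\frac1w\sum_{l=0}^{w-1}\xi'(\bar u_{i-l}).
\]
Let $N=nL$, where $n$ is a multiple of $b^{J+1}$. From now on we write $\bfm=(\bfm_i)_{i\in\dZ/L\dZ}$ with blocks $\bfm_i\in\dR^n$. Let $\mathbf R(\bfm,\bfm')$ be the vector of block overlaps $R_i=\langle\bfm_i,\bfm'_i\rangle/n$. Since $\Xi$ has nonnegative coefficients, there is a centered Gaussian polynomial $X$ on $\dR^N$ with
\[
\dE X(\bfm)X(\bfm')=n\,\Xi\bigl(\mathbf R(\bfm,\bfm')\bigr).
\]
Let $\mc S$ be the set of $\bfm$ such that the empirical law of each block is the law of $a_J$. It has $e^{O(N)}$ elements.

The blocks $-w+1,\dots,0$ form the \emph{seed}. Put $g_i\equiv q_*$ in the seed and $g_i=g$ elsewhere. The exploration will follow the deterministic schedule
\[
q^0:=0,\qquad v_i^k:=V_i(q^k),\qquad q_i^{k+1}:=g_i(v_i^k).
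\]
The update is monotone, so $q^k$ and $v^k$ are nondecreasing in $k$.

\begin{lemma}[Saturation]\label{lem:saturation}
There is $K$, independent of $n$, such that $q_i^{K-1}=q_*$ for all $i$.
\end{lemma}

\begin{proof}
We compare with a recursion on $\dZ$, using the same formulas for $\bar u_i$ and $V_i$. Let $u_i^k=q_*$ for $i\le0$ and all $k$. For $i\ge1$, let $u_i^0=0$ and $u_i^{k+1}=g(V_i(u^k))$. When $i\ge1$, the function $V_i$ involves only indices larger than $-w$. Extending $q^k$ periodically, we get by induction that $q_i^{k+1}\ge u_i^k$ for all $i>-w$.

The array $u_i^k$ is nondecreasing in $k$, nonincreasing in $i$, and takes finitely many values. Each coordinate is thus eventually equal to a limit $u_i$, and $u_i\ge g(V_i)$ for all $i\in\dZ$, where $V_i:=V_i(u)$. Let $r:=\lim_{i\to+\infty}u_i$. Then $r\ge g(\xi'(r))$, and it suffices to prove that $r=q_*$.

Exchanging two sums of nonnegative terms gives
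\[
\sum_{i\in\dZ}u_i(V_i-V_{i+1})=\sum_{i\in\dZ}\bar u_i\bigl(\xi'(\bar u_i)-\xi'(\bar u_{i+1})\bigr).
\]
The sequence $V_i$ decreases from $v_*$ to $\xi'(r)$, and $g$ is nondecreasing. So the left side is at least $\int_{\xi'(r)}^{v_*}g$. Since $0\le\bar u_i-\bar u_{i+1}\le1/w$, the right side is at most $\int_r^{q_*}(s+1/w)\xi''(s)\,\dd s$. Therefore
\[
\int_r^{q_*}\xi''(s)\bigl(g(\xi'(s))-s\bigr)\,\dd s\le\frac{\xi'(1)}w<\frac{\tau^2}{2\xi''(1)},
\]
and Lemma~\ref{lem:area} forces $r=q_*$.
\end{proof}

\subsection{Exploration of the coupled model}

\begin{proposition}\label{prop:exploration}
Let $\ve,A>0$. There are parameters $\tau,J,b,w,L$ with $\kappa\le\ve$, and a number $\varsigma\ge0$ with $|\varsigma^2-2D_\alpha|\le\ve$, such that the following holds. For all large multiples $n$ of $b^{J+1}$, an extension of the probability space carries a standard Gaussian variable $G$ with
\[
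\dP\Bigl(\max_{\mc S}X<N\bigl(\dE[\alpha_qB_q]-\ve\bigr)+\varsigma\sqrt N\,G\Bigr)\le e^{-AN}.
\]
\end{proposition}

\begin{proof}
\emph{Step 1 (sorting).}\;
Let $\bfW$ be a standard Brownian motion in $\dR^n$, and put
\[
\bfz_j:=\bfW((j-j_0)\delta)-\bfW((j-j_0-1)\delta),\qquad j_0<j\le J.
\]
We assign labels $\ell_0,\dots,\ell_J$ to each of the $n$ coordinates. A $j$-class is the set of coordinates with given values of $\ell_0,\dots,\ell_j$. Assign $\ell_0,\dots,\ell_{j_0}$ deterministically, so that all $j_0$-classes have the same size. For $j>j_0$, sort each $(j-1)$-class by increasing value of $\bfz_j$, cut it into $b$ equal groups, and let $\ell_j$ be the number of the group.

Let $\bfa_j\in\dR^n$ be obtained by evaluating $a_j$ on the labels of each coordinate, and let $\Pi_j$ be the orthogonal projection that averages over $j$-classes. All label sequences occur equally often. Hence $\bfa_j=\Pi_j\bfa_J$, and the empirical law of $\bfa_J$ is the law of $a_J$, \emph{for every realization of} $\bfW$. The process $\bfa(v):=\bfa_{j(v)}$ is adapted to $\bfW$.

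Each block $i$ will have its own Brownian motion $\bfW_i$. Outside the seed, let $\bfa^i(v)$ be the process just defined from $\bfW_i$. In the seed, let $\bfa^i(v)$ be a fixed vector whose empirical law is that of $a_J$. In both cases,
\begin{equation}\label{eq:gram}
\langle\bfa^i(v),\bfa^i(v')\rangle=n\,g_i(v\wedge v').
\end{equation}
Define $\bfm^0:=0$ and $\bfm_i^{k+1}:=\bfa^i(v_i^k)$. Then $\mathbf R(\bfm^k,\bfm^l)=q^{k\wedge l}$, and $\bfm^K\in\mc S$ by Lemma~\ref{lem:saturation}.

\step{Step 2 (Gaussian conditioning).}
Put $\Xi_k(u):=\Xi(q^k+u)-\Xi(q^k)-\langle v^k,u\rangle$. We couple $X$ with Brownian motions $\bfW_i$ and centered Gaussian variables $\eta_k$ of variance $n\Xi_k(q^{k+1}-q^k)$, such that all the $\bfW_i$ and $\eta_k$ are independent and
\begin{equation}\label{eq:energy}
X(\bfm^K)=\sum_{k=0}^{K-1}\Bigl[\eta_k+\sum_i\langle\bfW_i(v_i^k),\bfm_i^{k+1}-\bfm_i^k\rangle\Bigr].
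\end{equation}
Suppose that $\eta_0,\dots,\eta_{k-1}$ and each $\bfW_i$ on $[0,v_i^k]$ have been constructed, and let $\mc G_k$ be the $\sigma$-field they generate. It determines $\bfm^1,\dots,\bfm^{k+1}$. Let $E_k:=\prod_i\{\bfm_i^1,\dots,\bfm_i^k\}^\perp$. The induction hypothesis is that
\begin{equation}\label{eq:induction}
X(\bfm^k+\bfy)=X(\bfm^k)+\sum_i\langle\bfW_i(v_i^k),\bfy_i\rangle+X_k(\bfy),\qquad\bfy\in E_k,
\end{equation}
where, given $\mc G_k$, the field $X_k$ is centered Gaussian with covariance $n\Xi_k(\mathbf R)$. This holds for $k=0$ because $v^0=0$.

The increment $\mathbf e:=\bfm^{k+1}-\bfm^k$ is $\mc G_k$-measurable, lies in $E_k$, and is blockwise orthogonal to $E_{k+1}$. So the polynomial $\bfy\mapsto X_k(\mathbf e+\bfy)$ on $E_{k+1}$ has conditional covariance
\[
n\Xi_k(q^{k+1}-q^k+\mathbf R)=n\Xi_k(q^{k+1}-q^k)+\sum_i(v_i^{k+1}-v_i^k)\langle\bfy_i,\bfy_i'\rangle+n\Xi_{k+1}(\mathbf R).
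\]
Each monomial of this covariance has equal degrees in $\bfy$ and $\bfy'$. Hence the constant term $\eta_k$, the linear term and the remainder $X_{k+1}$ of the polynomial are conditionally independent, with the three covariances displayed. In block $i$, the linear term is given by an isotropic Gaussian vector of variance $v_i^{k+1}-v_i^k$ in a subspace of $\dR^n$. Complete it by independent Gaussian variables in the orthogonal directions, and interpolate by an independent Brownian bridge. This defines the increments of $\bfW_i$ on $[v_i^k,v_i^{k+1}]$. Together with $\eta_k$, they have the required joint law given $\mc G_k$, and they are conditionally independent of $X_{k+1}$. Thus \eqref{eq:induction} holds at step $k+1$. Taking $\bfy=\mathbf e$ in \eqref{eq:induction} and summing over $k$ gives \eqref{eq:energy}.

\step{Step 3 (the Gaussian term).}
Since $v_i^{K-1}=v_*$, summation by parts turns \eqref{eq:energy} into $X(\bfm^K)=\sum_k\eta_k+\sum_iG_i+\sum_iS_i$, where
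\begin{align*}
G_i&:=\sum_{k=1}^{K-1}\int_{v_i^{k-1}}^{v_i^k}\langle\bfa^i(v)-\bfm_i^k,\dd\bfW_i(v)\rangle,\\
S_i&:=\langle\bfa^i(v_*),\bfW_i(v_*)\rangle-\int_0^{v_*}\langle\bfa^i(v),\dd\bfW_i(v)\rangle .
\end{align*}
The integrand of $G_i$ is adapted. By \eqref{eq:gram}, its squared norm is the deterministic number $n(g_i(v)-q_i^k)$. Therefore $G_i$ is exactly Gaussian. The variables $G_i$ and $\eta_k$ are independent, so their sum can be written $\varsigma\sqrt N\,G$. Adding the variances and using
\[
\sum_{k=1}^{K-1}q_i^k(v_i^k-v_i^{k-1})+\sum_{k=0}^{K-1}v_i^k(q_i^{k+1}-q_i^k)=q_*v_*,
\]
we find
\[
\varsigma^2=\frac1L\sum_i\int_0^{v_*}g_i(v)\,\dd v-\vartheta(q_*).
\]
By \eqref{eq:g}, this tends to $\int_0^T\Gamma-\vartheta(q)=2\omega_\alpha(q)=2D_\alpha$ as $\tau,\delta,\kappa,w/L\to0$.

\step{Step 4 (the remainder).}
In the seed, $S_i=0$. In any other block, with the notation of Step~1,
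\begin{equation}\label{eq:remainder}
S_i=\sum_{j>j_0}\langle\bfz_j,\bfa_J-\bfa_{j-1}\rangle
=\sum_{j>j_0}\langle\bfz_j,\bfa_j-\bfa_{j-1}\rangle+\sum_{j>j_0}\langle\bfz_j-\Pi_j\bfz_j,\bfa_J\rangle .
\end{equation}
Let $S'$ and $S''$ be the totals of the last two sums over the blocks outside the seed.

Reorder the coordinates of $\bfz_j$ by $(j-1)$-classes. The permutation depends only on the past, so the reordered vectors are independent with law $\mc N(0,\delta I_n)$. Sorting is $1$-Lipschitz. Hence $\langle\bfz_j,\bfa_j-\bfa_{j-1}\rangle$ is a fixed function of the $j$-th reordered vector, with squared Lipschitz constant at most $n\dE(a_j-a_{j-1})^2$. These constants sum to at most $n$ in each block. So $S'$ is a $\sqrt{N\delta}$-Lipschitz function of a standard Gaussian vector, and
\[
\dP(S'<\dE S'-\ve N/4)\le e^{-\ve^2N/(32\delta)}.
\]
By the law of large numbers, $n^{-1}\dE\langle\bfz_j,\bfa_j-\bfa_{j-1}\rangle$ converges to $\dE[\Delta_j(a_j-a_{j-1})]=\dE[\Delta_ja_J]$. Thus
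\[
\lim_{n\to\infty}\frac{\dE S'}N=\Bigl(1-\frac wL\Bigr)\dE\bigl[a_J(\widetilde B_T-\widetilde B_{j_0\delta})\bigr]
\ge\dE[\alpha_qB_q]-\sqrt{\kappa T}-\sqrt{\tau+2\delta}-\frac wL\sqrt T .
\]

To bound $S''$, let $y\in\dR^{n'}$ be sorted into $b$ equal groups, and let $\Pi y$ be the vector of group averages. The two extreme groups contribute at most $\sqrt{2n'/b}\,\|y\|$ to $\|y-\Pi y\|_1$. Every other entry is dominated in absolute value by all the entries of one extreme group, and so is at most $\sqrt{b/n'}\,\|y\|$ in absolute value. The ranges of the middle groups therefore sum to at most $2\sqrt{b/n'}\,\|y\|$. It follows that $\|y-\Pi y\|_1\le4\sqrt{n'/b}\,\|y\|$. Apply this in every class. Since $\|\bfa_J\|_\infty\le1$, the Cauchy--Schwarz inequality gives
\[
|S''|\le4\sqrt{NJ/b}\,\|\bfz\|,
\]
where $\bfz$ collects the vectors $\bfz_j$ of all blocks. By Gaussian concentration, $\|\bfz\|\le(\sqrt T+1)\sqrt N$ outside an event of probability $e^{-N/(2\delta)}$.

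To conclude, choose $\tau$ small, then $J$ and $b$ so that $\delta$, $\kappa$ and $J/b$ are small, then $w$, and finally $L$ so that $w/L$ is small.
\end{proof}

\subsection{Back to the original model}

On $\mc S$, both $X$ and $H_N$ have variance $N\xi(q_*)$. The covariance of $X$ minus that of $H_N$ is $N\mathfrak D(\mathbf R)$, where
\begin{equation}\label{eq:jensen}
\mathfrak D(\mathbf R):=\frac1L\sum_i\xi(\bar R_i)-\xi\Bigl(\frac1L\sum_i\bar R_i\Bigr).
\end{equation}
By Jensen's inequality, $\mathfrak D\ge0$ if $\xi$ is convex or if all the $R_i$ are nonnegative. In general, $\mathfrak D(\mathbf R)\ge-2\xi'(1)\max_i(R_i)_-$.

\begin{lemma}\label{lem:comparison}
Let $(H_N^l)_{l\le k}$ and $(X^l)_{l\le k}$ be independent copies of $H_N$ and $X$, with $k=e^{O(N)}$. For every $\xi$,
\[
\dE\max_{l\le k}\max_{\mc S}H_N^l\ge\dE\max_{l\le k}\max_{\mc S}X^l-o(N).
\]
\end{lemma}

\begin{proof}
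Fix $\beta,\ve>0$. Let $(\mathsf p_i)$ be independent copies of the perturbation of Lemma~\ref{lem:positivity}, and set
\[
\varphi(t):=\frac1\beta\dE\log\sum_{l\le k}\sum_{\bfm\in\mc S}\exp\Bigl\{\beta\sqrt t\,H_N^l(\bfm)+\beta\sqrt{1-t}\,X^l(\bfm)+\sum_i\mathsf p_i\Bigl(\frac{\bfm_i}{\sqrt{nq_*}}\Bigr)\Bigr\}.
\]
Integration by parts gives $\varphi'(t)=\frac{\beta N}2\dE\langle\mathbf 1_{l=l'}\mathfrak D(\mathbf R)\rangle_t$, where $\langle\cdot\rangle_t$ averages over two replicas. Apply Lemma~\ref{lem:positivity} to the marginal of block $i$, conditionally on everything but $\mathsf p_i$. This gives $\dE\langle\mathbf 1_{R_i\le-\ve}\rangle_t\le\ve$. Hence $\varphi'\ge-\beta N\xi'(1)(L+1)\ve$. The values $\varphi(1)$ and $\varphi(0)$ differ from the two expected maxima by $\beta^{-1}(O(N)+O_\ve(\sqrt N))$. Let $N\to\infty$, then $\ve\downarrow0$, then $\beta\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
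Fix $y<x$, with $y>0$ if $x>0$. Apply Proposition~\ref{prop:exploration} with $\ve>0$ and $A>x^2+y^2$. By the last assertion of Lemma~\ref{lem:equivalence}, we may restrict $N$ to multiples of $Lb^{J+1}$. With $E:=\dE[\alpha_qB_q]-\ve+\varsigma y$, we have
\begin{equation}\label{eq:X-tail}
\dP\bigl(\max\nolimits_{\mc S}X\ge NE\bigr)\ge\dP(G\ge y\sqrt N)-e^{-AN}.
\end{equation}
We claim that, for large $N$,
\begin{equation}\label{eq:H-tail}
\dP\bigl(\max\nolimits_{\mc S}H_N\ge N(E-\ve)\bigr)>\dP(G>x\sqrt N).
\end{equation}
If $\xi$ is convex, this follows from \eqref{eq:jensen}, \eqref{eq:X-tail} and Slepian's inequality, because $\dP(y\le G/\sqrt N\le x)>e^{-AN}$ for large $N$.

Otherwise $x>0$. Choose $y'\in(y,x)$ and $k=\lceil e^{Ny'^2/2}\rceil$. By \eqref{eq:X-tail}, $\max_l\max_{\mc S}X^l\ge NE$ with probability tending to one. Both maxima in Lemma~\ref{lem:comparison} have variance $O(N)$. Hence $\max_l\max_{\mc S}H_N^l\ge N(E-\ve)$ with probability tending to one. By a union bound, the left side of \eqref{eq:H-tail} is at least $1/(2k)$, which proves the claim.

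For $\zeta\in\mc P([0,1])$, the function $\Phi_\zeta^*(t,a)$ is concave in $a$ and nonincreasing in $t$. Since $a_J$ is a conditional expectation of $\alpha_q$, we have $\dE\Phi_\zeta^*(q_*,a_J)\ge\dE\Phi_\zeta^*(q,\alpha_q)$. So \eqref{eq:correction} gives
\[
F_\TAP\ge H_N+N\bigl(c_\alpha-D_\alpha-\dE[\alpha_qB_q]-\xi''(1)\ve\bigr)\qquad\text{on }\mc S.
\]
With \eqref{eq:H-tail}, this yields $\liminf_N\Psi_N(x)\ge c_\alpha-D_\alpha+\varsigma y-(2+\xi''(1))\ve$. Let $\ve\downarrow0$ and then $y\uparrow x$.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Proposition~\ref{prop:quantile}]
Propositions~\ref{prop:upper} and~\ref{prop:lower}, with Lemma~\ref{lem:equivalence}, give the result for $x>0$, and for $x<0$ when $\xi$ is convex. The case $x=0$ follows from the Lipschitz bound, and $\Psi(0)=f_\eq$ by \eqref{eq:Lambda-K}.

Let $h=0$ and $x<0$. Since $M_N\ge F_\TAP(0)=Nf_\eq$, we have $f_\eq\le\Psi_N(x)\le\Psi_N(0)\to f_\eq$. It remains to check that $\Psi(x)=f_\eq$. Let $(c,\omega)\in\mc K$ maximize $c-D$, and let $\zeta_*$ minimize $P_\zeta$ over $\mc P([0,1])$. By \eqref{eq:P-K},
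\[
f_\eq=P_{\zeta_*}\ge c-\int\omega\,\dd\zeta_*\ge c-D=f_\eq .
\]
So $\omega=D$ on the support of $\zeta_*$. When $h=0$, this support contains $0$ \cite[Theorem~1]{ACproperties}. Hence $D=\omega(0)=0$ and $f_\eq=c\le\Psi(x)\le\Psi(0)=f_\eq$.
\end{proof}

We now return to a general mixture. By the Lipschitz bound, the convergence in Proposition~\ref{prop:quantile} is locally uniform.

\begin{proof}[Proof of Theorem~\ref{thm:existence}]
The function $\Psi$ is continuous and nondecreasing. It is unbounded above, since $\alpha\equiv1$ has $D_\alpha>0$. Thus $I(f)=x_f^2/2$, where $x_f:=\min\{x\ge0:\Psi(x)\ge f\}$. By Lemma~\ref{lem:critical}, up to a null set,
\[
\{|N^{-1}M_N-f|\le\ve\}\subset\mc E_{N,\ve}(f)\subset\{N^{-1}M_N\ge f-\ve\}.
\]
We use only these inclusions, so the result holds for both inner and outer probabilities. By \eqref{eq:law}, for some $\ve'>0$ and large $N$, the first event has probability at least $\dP(x_f\le G/\sqrt N\le x_f+\ve')$. If $0\le x<x_f$ and $\ve<f-\Psi(x)$, the last event has probability at most $\dP(G>x\sqrt N)$ for large $N$. This proves \eqref{eq:existence}.

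We next identify $I$. At $f=f_\eq$, both $I$ and $\Sigma$ vanish, since $\Lambda(\theta)\ge\theta f_\eq$ on $[0,1]$. If $f_\eq<f\le f_1$, then $0<x_f\le x_1$. By \eqref{eq:Psi-low}, a point $x\in(0,x_1]$ satisfies $\Psi(x)\ge f$ if and only if $x^2/2\ge-\Sigma(f)$. Hence $I(f)=-\Sigma(f)$.

If $f>f_1$, then $x_f>x_1$. By \eqref{eq:Psi-high}, a point $x>x_1$ satisfies $\Psi(x)\ge f$ if and only if $x^2/2\ge\sup_{\theta\ge1}[\theta f-\Lambda_q(\theta)]$ for some $q$. This gives the equality in \eqref{eq:high}. Lemma~\ref{lem:regimes} also gives $f=\Psi(x_f)<\Lambda(1)+I(f)$. By \eqref{eq:Lambda-K}, $\Lambda$ is convex on $[0,\infty)$, so $\Sigma(f)=\Lambda(1)-f$. The strict inequality in \eqref{eq:high} follows.

Finally, let $\theta>0$. In $\dE e^{N\theta\Psi_N(G/\sqrt N)}$, the event $\{G<0\}$ contributes at most $e^{N\theta\Psi_N(0)}$. Laplace's method and \eqref{eq:Lambda-K} give
\[
\lim_N\frac1N\log\dE e^{\theta M_N}=\sup_{x\ge0}\Bigl\{\theta\Psi(x)-\frac{x^2}2\Bigr\}=\max_{\mc K}\{\theta(c-D)+\theta^2D\}=\Lambda(\theta).
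\]
The same argument applies to $\log Z_N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ldp}]
Now $\Psi_N\to\Psi$ locally uniformly on $\dR$, so $\Psi_N(G/\sqrt N)$ and $\Psi(G/\sqrt N)$ are exponentially equivalent. The contraction principle gives the large deviation principle with good rate function $I$. The same holds for $\widetilde\Psi_N$.

For $\theta<0$, Laplace's method shows that $(N\theta)^{-1}\log\dE e^{\theta M_N}$ and $(N\theta)^{-1}\log\dE Z_N^\theta$ both converge to
\[
\inf_x\Bigl\{\Psi(x)+\frac{x^2}{2|\theta|}\Bigr\}\ge\max_{\mc K}\{c-D-|\theta|D\}=\frac{\Lambda(\theta)}\theta .
\]
If $\xi$ is convex, Lemma~\ref{lem:guerra} gives the reverse inequality. If $h=0$, then $\Psi(-1)=\Psi(0)=f_\eq$, so a point of $\mc K$ attaining $\Psi(-1)$ has $D=0$ and $c=f_\eq$. Hence the right side is at least $\Psi(0)$, and equality holds again.
\end{proof}

\appendix

\section{The Parisi PDE and its martingale representation}\label{app:parisi}

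\subsection{The representation}

For a finitely supported signed measure $\zeta$, the Cole--Hopf transformation solves \eqref{eq:pde}. The solution is smooth in $y$ and piecewise smooth in time, with $|\partial_y\Phi_\zeta|\le1$ and $\partial_{yy}\Phi_\zeta$ bounded. By \eqref{eq:representation} below,
\[
\|\Phi_\zeta-\Phi_{\zeta'}\|_\infty\le\frac12\int_0^1\xi''(s)\,|\zeta([0,s])-\zeta'([0,s])|\,\dd s .
\]
This defines $\Phi_\zeta$ for all $\zeta$ by continuity. The next lemma extends the representations of \cite{ACunique,Mourrat} to signed measures. Set
\[
\mc R_{\zeta,t}(\alpha):=\dE\bigl[\alpha_1(B_1-B_t)-\phi(\alpha_1)\bigr]+\frac12\int_t^1\xi''(s)\zeta([0,s])\,\dE\alpha_s^2\,\dd s .
\]

\begin{lemma}\label{lem:representation}
For every finite signed measure $\zeta$, every $t\in[0,1]$ and every $y\in\dR$,
\begin{gather}
\Phi_\zeta(t,y)=\sup_{\alpha\in\mc M}\bigl\{y\,\dE\alpha_1+\mc R_{\zeta,t}(\alpha)\bigr\},\label{eq:representation}\\
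\dE\Phi_\zeta^*(t,\alpha_t)\ge\mc R_{\zeta,t}(\alpha)\qquad\text{for all }\alpha\in\mc M.\label{eq:conjugate}
\end{gather}
\end{lemma}

\begin{proof}
It suffices to treat finitely supported $\zeta$. Put $\gamma_s:=\xi''(s)\zeta([0,s])$. Starting from a bounded $\mc F_t$-measurable variable $Y_t$, solve
\[
\dd Y_s=\tfrac12\gamma_s(\alpha_s+u_s)\,\dd s+\dd B_s,\qquad u_s:=\partial_y\Phi_\zeta(s,Y_s).
\]
It\^o's formula gives $\dd\Phi_\zeta(s,Y_s)=\frac12\gamma_s\alpha_su_s\,\dd s+u_s\,\dd B_s$. The martingale property gives
\[
\dE[\alpha_1Y_1]=\dE[\alpha_tY_t]+\dE[\alpha_1(B_1-B_t)]+\frac12\int_t^1\gamma_s\dE[\alpha_s(\alpha_s+u_s)]\,\dd s .
\]
Subtracting, we obtain
\[
\dE\bigl[\Phi_\zeta(t,Y_t)-\alpha_tY_t\bigr]-\mc R_{\zeta,t}(\alpha)=\dE\bigl[\log\cosh Y_1+\phi(\alpha_1)-\alpha_1Y_1\bigr]\ge0 .
\]
Optimizing over $Y_t$ proves \eqref{eq:conjugate}, and the choice $Y_t=y$ proves one inequality in \eqref{eq:representation}. For the other, let $\dd Y_s=\gamma_su_s\,\dd s+\dd B_s$ with $Y_t=y$. Differentiating \eqref{eq:pde} in $y$ shows that $\alpha_s:=u_{s\vee t}$ is a martingale. For this choice $\alpha_1=\tanh Y_1$, and the last display is an equality.
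\end{proof}

\subsection{The variational problem}

The set $\mc K$ is compact by the Arzel\`a--Ascoli theorem. It is convex, because $U$ can be used to choose at random between two martingales, and $(c_\alpha,\omega_\alpha)$ is affine under this operation. If $\zeta=\theta\delta_0+(1-\theta)\rho$, then $\zeta([0,s])=1+(\theta-1)\rho((s,1])$, and \eqref{eq:representation} gives
\begin{equation}\label{eq:P-K}
P_{\theta\delta_0+(1-\theta)\rho}=\max_{(c,\omega)\in\mc K}\Bigl\{c+(\theta-1)\int\omega\,\dd\rho\Bigr\}.
\end{equation}
Apply Sion's minimax theorem when $\theta\le1$, and exchange two maxima when $\theta\ge1$. We obtain
\begin{equation}\label{eq:Lambda-K}
\Lambda(\theta)=\theta\max_{\mc K}\{c+(\theta-1)D\}\quad(\theta\in\dR),\qquad f_\eq=\max_{\mc K}\{c-D\}=\Psi(0).
\end{equation}

\begin{lemma}\label{lem:regimes}
The function $\Lambda$ is differentiable at $1$. There is $x_1\ge0$ such that $\Psi(x_1)=f_1$, such that $\Psi(x)<\Lambda(1)+x^2/2$ for $x\ne x_1$, and such that
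\begin{align}
\Psi(x)&=\inf_{0<\theta\le1}\frac{\Lambda(\theta)+x^2/2}\theta&&\text{for }0<x\le x_1,\label{eq:Psi-low}\\
\Psi(x)&=\max_{q\in[0,1]}\,\inf_{\theta\ge1}\frac{\Lambda_q(\theta)+x^2/2}\theta&&\text{for }x>x_1.\label{eq:Psi-high}
\end{align}
\end{lemma}

\begin{proof}
Let $(c_1,\omega_1)$ maximize $c$ on $\mc K$, so that $c_1=\Lambda(1)$. By \eqref{eq:P-K}, $\Lambda_q(\theta)/\theta\ge c_1+(\theta-1)\omega_1(q)$ for $\theta>0$, with equality at $\theta=1$. The left side is smooth in $\theta$, so $\omega_1(q)$ is its derivative at $1$. The maximizer is therefore unique. Put $D_1:=\max\omega_1$ and $x_1:=\sqrt{2D_1}$. By \eqref{eq:Lambda-K} and Danskin's theorem, $\Lambda'(1)$ exists and equals $c_1+D_1$.

For fixed $x$, we have $\Psi(x)=\max_{\mc K}\{c+\psi(D)\}$, where
\[
\psi(D):=x\sqrt{2D}-D=\frac{x^2}2-\frac{(x-\sqrt{2D})^2}2 .
\]
Hence $\Psi(x)\le c_1+x^2/2$, with equality exactly when $x=x_1$. In particular $\Psi(x_1)=f_1$.

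Let $x>0$. The function $\theta\mapsto x^2/(2\theta)+(\theta-1)D$ is convex. Its infimum over $(0,1]$ is $\psi(D\vee x^2/2)$, and its infimum over $[1,\infty)$ is $\psi(D\wedge x^2/2)$. We now use Sion's theorem on $\mc K$. For \eqref{eq:Psi-low}, it applies because $(\theta-1)D$ is concave in $\omega$ when $\theta\le1$. For \eqref{eq:Psi-high}, it applies at each fixed $q$ because $(\theta-1)\omega(q)$ is linear, and the maximum over $q$ then replaces $\omega(q)$ by $D$. The right sides of \eqref{eq:Psi-low} and \eqref{eq:Psi-high} thus equal, respectively,
\[
\max_{\mc K}\{c+\psi(D\vee x^2/2)\}\qquad\text{and}\qquad\max_{\mc K}\{c+\psi(D\wedge x^2/2)\}.
\]
Both are at least $\Psi(x)$, since $\psi$ is maximal at $x^2/2$.

Conversely, in the stated ranges of $x$, a point $(c,\omega)$ contributes more than $c+\psi(D)$ only if $x^2/2$ lies between $D$ and $D_1$. Its contribution is then $c+x^2/2$. By continuity, the segment from $(c,\omega)$ to $(c_1,\omega_1)$ contains a point $(c',\omega')$ with $\max\omega'=x^2/2$. Since $c'\ge c$, we get $c+x^2/2\le\Psi(x)$.
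\end{proof}

\subsection{Maximizers are TAP states}

We recall the standard properties of $\Phi_\zeta$ for $\zeta\in\mc P([0,1])$; see \cite{ACunique,ACproperties,JT}. It is even in $y$, with $0<\partial_{yy}\Phi_\zeta\le1$, and $\partial_y\Phi_\zeta(t,\cdot)$ maps $\dR$ onto $(-1,1)$. The functions $\Phi_\zeta$, $\partial_y\Phi_\zeta$ and $\partial_{yy}\Phi_\zeta$ are jointly continuous in $(\zeta,t,y)$. By \eqref{eq:pde}, $\Phi_\zeta$ and $\Phi_\zeta^*$ are nonincreasing and $\xi''(1)$-Lipschitz in $t$. For $h=0$ and $\sum_p2^p\beta_p^2<\infty$, the next lemma is contained in \cite[Theorem~2]{Pei}.

\begin{lemma}\label{lem:critical}
Almost surely, $F_\TAP$ has a maximizer $\bfm\in(-1,1)^N$, and there is $\zeta\in\mc P([0,1])$ with $\nabla F_{\TAP,\zeta}(\bfm)=0$ and $F_{\TAP,\zeta}(\bfm)=M_N$.
\end{lemma}

\begin{proof}
Almost surely $H_N$ is smooth near the cube. Then $F_\TAP$ is upper semicontinuous and has a maximizer $\bfm$. Suppose that $|m_i|=1$ for some coordinate $i$. For $0<s<1$, define $y_s$ by $\partial_y\Phi_\zeta(q_\bfm,y_s)=1-s$. By compactness, $y_s\to\infty$ as $s\downarrow0$, uniformly in $\zeta$. Moreover,
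\[
\Phi_\zeta^*(q_\bfm,1)\le\Phi_\zeta(q_\bfm,y_s)-y_s=\Phi_\zeta^*(q_\bfm,1-s)-sy_s .
\]
Since $\Phi_\zeta^*(q_\bfm,\cdot)$ is even and concave, shrinking the other coordinates does not decrease their terms. Hence $F_{\TAP,\zeta}((1-s)\bfm)\ge F_{\TAP,\zeta}(\bfm)+sy_s-O(s)$ uniformly in $\zeta$. This contradicts maximality, so $\bfm\in(-1,1)^N$.

At a point of the open cube, define $y_i$ by $\partial_y\Phi_\zeta(q_\bfm,y_i)=m_i$. If $\zeta$ is finitely supported and has no atom at $q_\bfm$, then \eqref{eq:pde} and $\sum_jm_j^2=Nq_\bfm$ give
\[
\partial_iF_{\TAP,\zeta}(\bfm)=\partial_iH_N(\bfm)+h-y_i-\frac{\xi''(q_\bfm)\,m_i}N\sum_j\partial_{yy}\Phi_\zeta(q_\bfm,y_j).
\]
The right side is jointly continuous in $(\zeta,\bfm)$. By approximation, the formula holds on the whole open cube for every $\zeta\in\mc P([0,1])$.

At the maximizer, Danskin's theorem now gives finitely many $\zeta_l$ with $F_{\TAP,\zeta_l}(\bfm)=M_N$, and convex weights $\lambda_l$ with $\sum_l\lambda_l\nabla F_{\TAP,\zeta_l}(\bfm)=0$. Put $\zeta:=\sum_l\lambda_l\zeta_l$. By \eqref{eq:representation}, $\Phi_\zeta(t,y)$ is jointly convex in $(\zeta,y)$, so $\Phi_\zeta^*$ is convex in $\zeta$. Thus $F_\TAP\le F_{\TAP,\zeta}\le\sum_l\lambda_lF_{\TAP,\zeta_l}$, with equality at $\bfm$. The last two functions are differentiable, so they have the same gradient at $\bfm$, which is zero.
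\end{proof}

\section{Two examples}\label{app:examples}

\subsection{A discontinuous rate function}

\begin{fact}\label{fact:jump}
Let $h=0$ and $\xi(s)=\beta^2s^p$, with $0<\beta\le1/(6\sqrt p)$. Then $f_1=f_\eq$ and $I(f_\eq)=0$, while $p/2\le I(f)<\infty$ for all $f>f_\eq$. In particular, $I$ is not convex.
\end{fact}

\begin{proof}
The martingale attaining $P_{\delta_0}=\xi(1)/2$ in the proof of Lemma~\ref{lem:representation} solves $\dd\alpha_s=(1-\alpha_s^2)\,\dd B_s$ with $\alpha_0=0$. Thus $\dE\alpha_s^2\le\xi'(s)\le s$, so $D_1=0$ and $f_1=f_\eq=\xi(1)/2$. With probability at least $1-e^{-pN/2}$, we have $\|H_{N,p}\|_\infty\le3\sqrt p\,N$, and hence $H_N(\bfm)\le Nq_\bfm/2$ on the cube. Since $\phi(a)\ge a^2/2$, \eqref{eq:classical} then gives $M_N\le Nf_\eq$. Theorem~\ref{thm:existence} yields $I(f)\ge p/2$ for $f>f_\eq$, and $I(f)$ is finite because $\Psi$ is unbounded above.
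\end{proof}

\subsection{An odd model in a field}

\begin{fact}\label{fact:odd}
Let $\xi(s)=s^3$. If $h$ is large, there are $f\in\dR$ and $\ve>0$ such that $I(f)<\infty$, while $M_N\ge N(f+\ve)$ almost surely for every $N$.
\end{fact}

\begin{proof}
Let $C$ be a large constant that does not depend on $h$. Let $\mathbf 1=(1,\dots,1)$ and $E=H_N(\mathbf 1)/N$. Since $\Phi_\zeta^*\ge-\log2$, evaluating $F_\TAP$ at $-\mathbf 1$ and at $\mathbf 1/2$ gives
\[
\frac{M_N}N\ge\max\Bigl\{-E-h,\ \frac E8+\frac h2\Bigr\}-C\ge\frac h4-C .
\]
For $\alpha\in\mc M$, put $r=\dE\alpha_0^2$. Then $c_\alpha\le h\sqrt r+C$, and $2D_\alpha\ge\int_0^r\xi''(s)(r-s)\,\dd s=r^3$. For $x<0$, it follows that $\Psi(x)\le C+\sup_{0\le r\le1}\{h\sqrt r-|x|r^{3/2}\}$, and this bound tends to $C$ as $x\to-\infty$. If $h>8C$, then $\Psi$ takes a value $f<h/4-C$, and $I(f)<\infty$.
\end{proof}

\end{document}
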